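\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Fac}{Fac}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Maximal Green Sequences for Tame Algebras}
\author{Claude}
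\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the existence of maximal green sequences for arbitrary tame algebras over an algebraically closed field. An infinite family of bricks with a common dimension vector has a weight, namely its top minus its socle. We prove that a connected tame algebra admits a maximal green sequence, and even a linear one, unless these weights positively span a hyperplane. Every proper idempotent quotient of a connected tame algebra admits one, with no exception. A connected tame weakly symmetric algebra with at least two simple modules admits one if and only if its Cartan matrix has rank at least two.
\end{abstract}

\maketitle

\section{Introduction}

A maximal green sequence for a finite dimensional algebra $\Lambda$ is a finite maximal chain in its lattice of torsion classes \cite{BST}. The notion goes back to Keller \cite{Keller}, who defined it by quiver mutation and used it to factor Donaldson--Thomas invariants into quantum dilogarithms. The most rigid examples are the \emph{linear} ones, which list the stable modules of a stability condition having only finitely many of them \cite{Igusa}.

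The first question about these sequences is whether a given algebra has one. The answer is yes for path algebras of acyclic quivers \cite{BDP}. Mills \cite{Mills} showed that a quiver of finite mutation type has one unless it comes from a once-punctured closed surface or is mutation equivalent to $X_7$, and Tsang \cite{Tsang} has treated closed orbifolds. Garver and Serhiyenko \cite{GS} took up the question for string algebras. They proved existence when no simple module lies both in the top of a band module and in the socle of a band module, hence when all vertices have degree at most three, and also for domestic gentle algebras. They gave a string algebra with no maximal green sequence, and asked whether a gentle algebra can fail to have one. The results for surfaces and string algebras depend on explicit combinatorial models.

In this paper we treat all tame algebras at once. Call an infinite set of pairwise non-isomorphic bricks with the same dimension vector, top and socle a \emph{family}, and call the difference between the dimension vectors of the top and the socle its \emph{weight}. Let $\Lambda$ be connected and tame, with $n\ge 2$ simple modules. Our main result, Theorem~\ref{thm:main}, has two parts.
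\begin{enumerate}
\item If the vertices can be split into two nonempty sets so that no family has its top in the first and its socle in the second, then $\Lambda$ admits a linear maximal green sequence.
\item Such a splitting exists unless the weights of $\Lambda$ positively span a hyperplane in $\R^n$.
\end{enumerate}
In Theorem~\ref{thm:quot} we show that $\Lambda/\langle e\rangle$ admits a linear maximal green sequence for every idempotent $e\ne0,1$, whether or not $\Lambda$ does. In Theorem~\ref{thm:sym} we give a complete answer for tame weakly symmetric algebras: a maximal green sequence exists exactly when the Cartan matrix has rank at least two. We also obtain existence for all algebras with tame repetitive algebra (Corollary~\ref{cor:rep}), and for all special biserial algebras outside two explicit shapes (Corollary~\ref{cor:sb}). The latter includes every gentle algebra, which answers the question in \cite{GS}. When no splitting as in (1) exists, both outcomes occur (Example~\ref{ex:five}), and we do not decide that case in general.

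The idea of ordering simple modules according to tops and socles of families comes from \cite[Theorem 4.7]{GS}. Working one orthant at a time is the sign decomposition of Aoki \cite{Aoki}, and our gluing step is modelled on the triangular constructions of \cite{GM,Zhang}. In place of strings and bands we use Crawley-Boevey's theorem that almost all indecomposable modules of a given dimension over a tame algebra are fixed by the Auslander--Reiten translation \cite{CB}, together with the description of general presentations in \cite{GLS,PY}. Crawley-Boevey's theorem makes the pairing between weights and dimension vectors of families skew-symmetric. Part (2) follows from this by convex duality.

The paper is organized as follows. Section~\ref{sec:prelim} recalls stability conditions, presentations and tame algebras. In Section~\ref{sec:bricks} we show that an orthant containing no weight carries only finitely many bricks. The main results are proved in Section~\ref{sec:mgs}.

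\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is an algebraically closed field and $\Lambda=KQ/\mathcal I$ is a finite dimensional algebra, with $\mathcal I$ admissible. We put $n=|Q_0|$ and $\ell=\dim\Lambda$. Modules are finite dimensional. We write $S(i)$, $P(i)$, $I(i)$ for the simple, indecomposable projective and indecomposable injective modules at $i\in Q_0$, and $\tau$, $\nu$ for the Auslander--Reiten translation and the Nakayama functor. The dimensions of $\Hom$ and $\Ext^1$ are denoted by $\hom$ and $\ext$. The dimension vector of $M$ is $[M]\in\Z^n$, and $\theta(M)=\theta\cdot[M]$ for $\theta\in\R^n$. For $U\subseteq Q_0$, let $U^c$ be its complement and let $\Lambda_U$ be the quotient of $\Lambda$ by the idempotents at $U^c$. Its modules are the $\Lambda$-modules supported on $U$.

\subsection{Maximal green sequences}
A module $B$ is a \emph{brick} if $\End(B)=K$. By \cite[Theorem A.3]{DK}, maximal green sequences correspond bijectively to finite sequences of bricks $M_1,\dots,M_k$ such that $\Hom(M_i,M_j)=0$ for $i<j$, and into which no further brick can be inserted without violating this condition.

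Let $\theta\in\R^n$. A nonzero module $M$ is \emph{$\theta$-stable} if $\theta(M)=0$ and $\theta(N)<0$ for all submodules $0\ne N\subsetneq M$. Allowing equality defines \emph{$\theta$-semistable} modules. These form an abelian category whose simple objects are the $\theta$-stable modules \cite{King}.

Given $a\in\R^n$ and $b\in\R^n_{>0}$, the \emph{slope} of $M\neq0$ is $\mu(M)=a(M)/b(M)$. We call $M$ \emph{stable} for $(a,b)$ if it is $(a-\mu(M)b)$-stable. Stable modules are bricks, and there are no nonzero maps from a stable module to one of smaller slope.

\begin{lem}\label{lem:linear}
Suppose that $(a,b)$ has finitely many stable modules up to isomorphism, and that their slopes are pairwise distinct. Then these modules, listed by decreasing slope, form a maximal green sequence.
\end{lem}

\begin{proof}
Let $M_1,\dots,M_k$ be the list, so that $\Hom(M_i,M_j)=0$ for $i<j$. A nonzero module $X$ has a stable submodule $M_j$ and a stable quotient $M_i$ with $\mu(M_j)\ge\mu(X)\ge\mu(M_i)$. Then $j\le i$, while $X$ could only be inserted before $M_j$ and after $M_i$.
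\end{proof}

\begin{defn}
In the situation of Lemma~\ref{lem:linear} we say that $(a,b)$ defines a \emph{linear} maximal green sequence. We call $\Lambda$ \emph{linearly green} if, for every $b\in\R^n_{>0}$, there is a nonempty open set of $a\in\R^n$ for which $(a,b)$ defines a linear maximal green sequence.
\end{defn}

A local algebra is linearly green, since its simple module is the only stable module.

\subsection{Projective presentations}
A map $p\colon P^-\to P^+$ between projective modules has \emph{class} $\theta=[\tp P^+]-[\tp P^-]$. For a module $X$ there is an exact sequence
\[
0\to\Hom(\coker p,X)\to\Hom(P^+,X)\to\Hom(P^-,X)\to D\Hom(X,\ker\nu p)\to0,
\]
where $D$ is the $K$-dual. Put $h(p,X)=\hom(\coker p,X)$ and $e(p,X)=\hom(X,\ker\nu p)$. Then
\begin{equation}\label{eq:he}
h(p,X)-e(p,X)=\theta(X).
\end{equation}
The modules $X$ with $e(p,X)=0$ form a torsion class $\T_p$. Viewing $p$ and $p'$ as two-term complexes, $e(p,\coker p')$ is the dimension of $\Hom(p,p'[1])$ in the homotopy category. In particular, $p$ is presilting if and only if $\coker p\in\T_p$.

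The class of the minimal presentation of $M$ is denoted by $g^M$. We have $g^M_i=\hom(M,S(i))-\ext(M,S(i))$, and \eqref{eq:he} becomes
\begin{equation}\label{eq:g}
g^M(X)=\hom(M,X)-\hom(X,\tau M).
\end{equation}

For $\theta\in\Z^n$, let $P^\pm(\theta)=\bigoplus_iP(i)^{\max(\pm\theta_i,0)}$ and $H(\theta)=\Hom(P^-(\theta),P^+(\theta))$. We call $\theta$ \emph{rigid} if a general $p\in H(\theta)$ is presilting. Here and below, ``general'' means lying in a dense Zariski open subset.

\subsection{Tame algebras}
The algebra $\Lambda$ is \emph{tame} if in each dimension all but finitely many indecomposable modules are specializations of finitely many $\Lambda$-$K[t]$-bimodules that are free of finite rank over $K[t]$. This includes algebras of finite representation type. Quotients of tame algebras are tame. We use the following two theorems.

\begin{thm}[{\cite[Theorem D]{CB}}]\label{thm:CB}
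If $\Lambda$ is tame, then in each dimension all but finitely many indecomposable modules $M$ satisfy $\tau M\cong M$.
\end{thm}

The second is the form taken by the generic decomposition of Derksen and Fei \cite{DF} over a tame algebra. It is due to Geiss, Labardini-Fragoso and Schr\"oer \cite{GLS}.

\begin{thm}[{\cite[Theorems 2.3 and 3.8]{PY}}]\label{thm:PY}
Let $\Lambda$ be tame and $\theta\in\Z^n$.
\begin{enumerate}[\upshape(a)]
\item A general pair $(p,p')\in H(\theta)^2$ satisfies $e(p,\coker p')=0$.
\item If $\theta$ is not rigid, then there is $\theta'\in\Z^n$, with $P^\pm(\theta')$ a direct summand of $P^\pm(\theta)$, such that the cokernels of general elements of $H(\theta')$ include infinitely many pairwise non-isomorphic bricks $M$ with $\tau M\cong M$.
\end{enumerate}
\end{thm}

\begin{defn}
A \emph{family} is an infinite set of pairwise non-isomorphic bricks $M$ for which $[M]$, $[\tp M]$ and $[\soc M]$ are constant. The vector $[\tp M]-[\soc M]$ is its \emph{weight}, and is called a weight of $\Lambda$. For $U\subseteq Q_0$, let $\B(U)$ be the set of isomorphism classes of bricks with top supported on $U$ and socle supported on $U^c$, and let
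\[
O_U=\{\theta\in\R^n\mid \theta_i\ge0\text{ for }i\in U,\ \theta_i\le0\text{ for }i\notin U\}.
\]
\end{defn}

Any infinite set of pairwise non-isomorphic bricks of bounded dimension contains a family. The top and socle of a non-simple brick have no common summand. Hence weights are nonzero, and a family lies in $\B(U)$ if and only if its weight lies in $O_U$.

Let $\Lambda$ be tame. By Theorem~\ref{thm:CB}, every family has a member $M$ with $\tau M\cong M$. By \eqref{eq:g} applied to simple modules, its weight $g$ equals $g^M$, and therefore
\begin{equation}\label{eq:skew}
g(X)=\hom(M,X)-\hom(X,M)\qquad\text{for all }X.
\end{equation}
The bricks in Theorem~\ref{thm:PY}(b) are quotients of $P^+(\theta')$ and, being isomorphic to their translates, submodules of $\nu P^-(\theta')$. This gives the following.

\begin{cor}\label{cor:nonrigid}
If $\Lambda$ is tame and $O_U$ contains an integral vector that is not rigid, then $\B(U)$ contains a family.
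\end{cor}

\section{Properties of bricks}\label{sec:bricks}

In this section $\Lambda$ is tame. We prove that $\B(U)$ is finite unless it contains a family. The difficulty is to produce a family from a sequence of bricks of unbounded dimension. We do this by showing that such a sequence converges to a zero of a piecewise quadratic form with integer coefficients.

The first lemma is a parameter count.

\begin{lem}\label{lem:ext}
Let $B$ be a brick and $Y$ a module with $\Hom(Y,B)=0$. Then $\ext(B,Y)\le\dim\End(Y)+1$.
\end{lem}

\begin{proof}
Fix $m\ge1$, and put $V=\Ext^1(B^m,Y^m)$, $d=m(\dim B+\dim Y)$ and $r=m^2(\dim\End(Y)+1)$. Choosing cocycles linearly gives a morphism $\xi\mapsto E_\xi$ from $V$ to the variety of $d$-dimensional modules, where $E_\xi$ is the middle term of $\xi$. Since $\Hom(Y,B)=0$, any isomorphism $E_\xi\to E_{\xi'}$ preserves $Y^m$. So the $\xi$ with a given middle term form one orbit of $\Aut(Y^m)\times\Aut(B^m)$, which has dimension at most $r$.

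By tameness and the Krull--Schmidt theorem, there are finitely many morphisms $\psi_j$ from affine spaces $K^{s_j}$, with $s_j\le d$, to the variety of $d$-dimensional modules, whose images together meet every isomorphism class. The constructible set $\{(\xi,u)\in V\times K^{s_j}\mid E_\xi\cong\psi_j(u)\}$ has dimension at most $s_j+r$, and the projections of these sets cover $V$. Thus $m^2\ext(B,Y)=\dim V\le d+r$. Divide by $m^2$ and let $m\to\infty$.
\end{proof}

Define $c(0)=0$ and $c(y)=c(y-1)+y^2+y$. The point of the next bound is that it does not depend on $B$.

\begin{lem}\label{lem:tau}
Let $B$ be a brick and $Y$ a module with $\Hom(Y,B)=0$. Then $\hom(Y,\tau B)\le c(\dim Y)$.
\end{lem}

\begin{proof}
We use induction on $y=\dim Y$, the case $y=0$ being clear. Let $W\subseteq\Hom(Y,\tau B)$ be the space of maps that factor through an injective module. The Auslander--Reiten formula and Lemma~\ref{lem:ext} give
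\[
\hom(Y,\tau B)=\dim W+\ext(B,Y)\le\dim W+y^2+1.
\]
No element of $W$ is injective. Indeed, an injective element of $W$ would extend to an injective map from the injective envelope of $Y$ to $\tau B$, whereas $\tau B$ has no nonzero injective summand. Hence every $\varphi\in W$ kills some simple submodule $S\subseteq Y$.

These submodules form a finite union of projective spaces of dimension at most $y-1$. For each $S$ we have $\Hom(Y/S,B)=0$, so the maps killing $S$ form a space of dimension at most $c(y-1)$. Counting pairs $(S,\varphi)$ gives $\dim W\le c(y-1)+y-1$, and the lemma follows.
\end{proof}

For a module $X$ and $\theta\in\R^n$, let $f_X(\theta)$ be the maximum of $\theta(X')$ over all submodules $X'\subseteq X$. This is the tropical $F$-polynomial of Fei \cite{Fei}. It is the maximum of finitely many integral linear forms. If $p$ has class $\theta$, then $h(p,X)\ge h(p,X')\ge\theta(X')$ for all $X'\subseteq X$, so
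\begin{equation}\label{eq:lower}
h(p,X)\ge f_X(\theta).
\end{equation}
We define
\[
q(\theta)=\sum_{i\in Q_0}\theta_i\,f_{I(i)}(\theta).
\]
This function is continuous, and $q(s\theta)=s^2q(\theta)$ for $s\ge0$. Part (a) of the next lemma is a case of the saturation property studied in \cite{Fei,AI}. We include a short proof.

\begin{lem}\label{lem:q}
\begin{enumerate}[\upshape(a)]
\item For $\theta\in\Z^n$ and any module $X$, a general $p\in H(\theta)$ satisfies $h(p,X)=f_X(\theta)$.
\item We have $q\ge0$ on $\R^n$.
\item If $\theta\in\Z^n$ is rigid and has a positive coordinate, then $q(\theta)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:lower} and semicontinuity it suffices to find one $p$ with $h(p,X)\le f_X(\theta)$. Let $m=\dim X+1$. By Theorem~\ref{thm:PY}(a) there are $p_1,\dots,p_m\in H(\theta)$ with $\coker p_k\in\T_{p_j}$ for all $j\ne k$. Let $X_j$ be the torsion submodule of $X$ for the smallest torsion class containing $\coker p_1,\dots,\coker p_j$. The chain $0=X_0\subseteq\dots\subseteq X_m$ has $X_{j-1}=X_j$ for some $j$. Then $X_j\in\T_{p_j}$ and $h(p_j,X/X_j)=0$. Hence $h(p_j,X)=h(p_j,X_j)=\theta(X_j)\le f_X(\theta)$.

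(b), (c) Let $\theta\in\Z^n$. Since $\hom(M,I(i))=[M]_i$, part (a) gives $q(\theta)=\theta(\coker p')$ for general $p'\in H(\theta)$. By \eqref{eq:he} and Theorem~\ref{thm:PY}(a), this equals $\hom(\coker p,\coker p')\ge0$ for a general pair $(p,p')$. Homogeneity and continuity give (b). If $\theta$ is rigid we may take $p=p'$, so $q(\theta)=\dim\End(\coker p)$. The map $p$ is radical, so its cokernel is nonzero when $P^+(\theta)\ne0$.
\end{proof}

On the classes of large bricks, $q$ grows at most linearly. A related growth condition for $\tau$-rigid modules is the $\tau$-convergence property of Mousavand and Paquette; see \cite{MP}.

\begin{lem}\label{lem:large}
If $B$ is a brick with $\dim B>\ell$, then $q(g^B)\le1+c(\ell)\sum_i|g^B_i|$.
\end{lem}

\begin{proof}
Put $g=g^B$ and fix $i\in Q_0$. Let $Y\subseteq I(i)$ be the sum of the images of all maps $B\to I(i)$. A nonzero map $Y\to B$ has nonzero composite with some map $B\to Y$, and is therefore surjective because $B$ is a brick. As $\dim Y\le\ell<\dim B$, we conclude that $\Hom(Y,B)=0$. By \eqref{eq:lower}, \eqref{eq:g} and Lemma~\ref{lem:tau},
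\[
f_{I(i)}(g)\le[B]_i=\hom(B,Y)=g(Y)+\hom(Y,\tau B)\le f_{I(i)}(g)+c(\ell).
\]
Thus $q(g)\le g(B)+c(\ell)\sum_i|g_i|$. Finally, $g(B)=1-\hom(B,\tau B)\le1$.
\end{proof}

\begin{thm}\label{thm:bricks}
Let $\Lambda$ be tame and $U\subseteq Q_0$. If $\B(U)$ is infinite, then it contains a family.
\end{thm}

\begin{proof}
We may assume that $\B(U)$ contains bricks $B_k$ with $d_k=\dim B_k\to\infty$. The projective cover of $B_k$ has dimension at most $\ell\dim\tp B_k$. Hence $\dim\tp B_k\ge d_k/\ell$, and $\sum_i|g_i^{B_k}|\le(\ell+1)d_k$. After passing to a subsequence, $g^{B_k}/d_k$ converges to some $\eta\in\R^n$. Lemmas~\ref{lem:q}(b) and~\ref{lem:large} give $q(\eta)=0$.

For $i\notin U$ we have $\Hom(B_k,S(i))=0$, so $\eta_i\le0$. For $i\in U$ we have $\Hom(S(i),B_k)=0$, so Lemma~\ref{lem:ext} gives $g^{B_k}_i\ge\hom(B_k,S(i))-2$. It follows that $\eta\in O_U$ and $\sum_{i\in U}\eta_i\ge1/\ell$.

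We now replace $\eta$ by a rational point. The orthant $O_U$ is a finite union of rational polyhedral cones on each of which all the $f_{I(i)}$ are linear. Let $F$ be a face of one of them that contains $\eta$ in its relative interior. On $F$, the function $q$ agrees with a rational quadratic form $q_F$ on the linear span of $F$. Since $q\ge0$, the form $q_F$ has a local minimum at $\eta$. So $\eta$ lies in the radical of $q_F$, which is a rational subspace on which $q_F$ vanishes. Rational points of this subspace close to $\eta$ lie in $F$ and have a positive coordinate.

Clearing denominators, we obtain $\theta\in O_U\cap\Z^n$ with a positive coordinate and $q(\theta)=0$. By Lemma~\ref{lem:q}(c) it is not rigid, and Corollary~\ref{cor:nonrigid} completes the proof.
\end{proof}

\begin{remark}
Every non-simple brick lies in some $\B(U)$, so Theorem~\ref{thm:bricks} contains the tame case of the second brick-Brauer--Thrall conjecture. That conjecture is proved for special biserial algebras in \cite{STV} and for $E$-infinite algebras in \cite{MP}. For us the theorem is a tool, and it is essential that it holds for each $U$ separately.
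\end{remark}

The last lemma of this section will let us separate the slopes of stable modules.

\begin{lem}\label{lem:prop}
Suppose that $\B(U)$ is finite and that $\theta$ lies in the interior of $O_U$. Then non-isomorphic $\theta$-stable modules $M$ and $M'$ have non-proportional dimension vectors.
\end{lem}

\begin{proof}
Suppose that $[M]$ and $[M']$ are proportional. The conditions on $\theta$ are one rational linear equation and finitely many strict linear inequalities, so we may take $\theta\in\Z^n$. By Corollary~\ref{cor:nonrigid}, $\theta$ is rigid. By Lemma~\ref{lem:q}(a) we can choose a presilting $p\in H(\theta)$ with $h(p,M\oplus M')=0$. Then $M\oplus M'\in\T_p$ by \eqref{eq:he}. By Bongartz completion, $\T_p=\Fac T^+$ for a $\tau$-rigid module $T^+$ \cite[Theorems 2.7 and 2.10]{AIR}. In particular $\Hom(\T_p,\tau T^+)=0$ and $\Ext^1(T^+,\T_p)=0$.

Let $T$ be an indecomposable summand of $T^+$ with $\Hom(T,M)\ne0$. By \eqref{eq:g} we have $g^T(M)=\hom(T,M)$ and $g^T(M')=\hom(T,M')$, so proportionality gives $\Hom(T,M')\ne0$. Choose $\psi\colon T\to M\oplus M'$ with both components nonzero. Its image $N$ lies in $\T_p$, so $\theta(N)\ge0$. Thus $N$ is a subobject of $M\oplus M'$ in the category of $\theta$-semistable modules, where $M$ and $M'$ are non-isomorphic simple objects. Hence $\psi$ is surjective.

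Since $h(p,M\oplus M')=0$ and $e(p,T)=0$, the snake lemma gives $\ker\psi\in\T_p$, and so $\Ext^1(T,\ker\psi)=0$. If $\pi\in\End(M\oplus M')$ is the projection onto $M$, we therefore have $\pi\psi=\psi\chi$ for some $\chi\in\End(T)$. The map $\chi$ is not nilpotent, since $\psi\chi^r=\pi\psi\ne0$ for all $r\geq1$. It is not invertible, since $\pi\psi$ is not surjective. This is impossible in the local ring $\End(T)$.
\end{proof}

\section{Maximal green sequences}\label{sec:mgs}

We first glue linear maximal green sequences along a subset $U$ with $\B(U)$ finite. We then show that the two pieces always have such sequences, and finally determine when a suitable $U$ can fail to exist.

\begin{prop}\label{prop:glue}
Let $\Lambda$ be tame and $\emptyset\ne U\subsetneq Q_0$. If $\B(U)$ is finite and both $\Lambda_U$ and $\Lambda_{U^c}$ are linearly green, then $\Lambda$ is linearly green.
\end{prop}

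\begin{proof}
Fix $b\in\R^n_{>0}$, with smallest coordinate $b_-$ and largest coordinate $b_+$. Choose bounded nonempty open sets $A'\subseteq\R^U$ and $A''\subseteq\R^{U^c}$ whose elements, together with the restrictions of $b$, define linear maximal green sequences for $\Lambda_U$ and $\Lambda_{U^c}$. Choose $R>0$ bounding all ratios $|a_i|/b_i$ on these sets, and choose $L$ with
\begin{equation}\label{eq:L}
b_-(L-2R)>2R\ell b_+.
\end{equation}
Let $A=(A'+Lb|_U)\times A''$ and $a\in A$. The slope of $S(i)$ lies in $[L-R,L+R]$ for $i\in U$, and in $[-R,R]$ otherwise. Let $M$ be stable of slope $t$, so that $-R\le t\le L+R$, and put $\theta=a-tb$. There are three cases.

Suppose that $t\ge L-R$. Then $|\theta_i|\le2Rb_+$ for $i\in U$, and $\theta_i\le-b_-(L-2R)$ for $i\notin U$. Let $m=\sum_{i\notin U}[M]_i$, and let $N$ be the quotient of $M$ by its largest submodule supported on $U$. The socle of $N$ is supported on $U^c$, so it has dimension at most $m$, and $\dim N\le\ell m$. Hence
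\[
0\le\theta(N)\le m\bigl(2R\ell b_+-b_-(L-2R)\bigr).
\]
By \eqref{eq:L} we get $m=0$. So $M$ is a $\Lambda_U$-module, stable for the chosen element of $A'$, with its slope shifted by $L$.

Suppose that $t\le R$. The dual argument, applied to the submodule generated by the spaces of $M$ at the vertices in $U$, shows that $M$ is a stable $\Lambda_{U^c}$-module.

Suppose that $R<t<L-R$. Then $\theta$ lies in the interior of $O_U$, and so $M$ is not simple. Since $\theta$ is negative on its simple submodules and positive on its simple quotients, $M$ belongs to $\B(U)$.

Thus there are finitely many stable modules, and their slopes are distinct within each of the first two cases. If $M,M'\in\B(U)$ have non-proportional dimension vectors, then $\mu(M)=\mu(M')$ defines a hyperplane in the space of all $a$. Remove these finitely many hyperplanes from $A$. For the remaining $a$, Lemma~\ref{lem:prop} shows that the slopes are distinct in the third case as well.
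\end{proof}

Maximal green sequences of quivers pass to full subquivers \cite{Muller}. For connected tame algebras the corresponding conclusion needs no hypothesis on $\Lambda$.

\begin{thm}\label{thm:quot}
Let $\Lambda$ be connected and tame. Then $\Lambda_V$ is linearly green for every $\emptyset\ne V\subsetneq Q_0$.
\end{thm}

\begin{proof}
We use induction on $|V|$. If $|V|=1$, then $\Lambda_V$ is local. Let $|V|\ge2$. As $Q$ is connected, there are $v\in V$ and $w\notin V$ joined by an arrow. Any family of $\Lambda_V$-modules is a family of $\Lambda$-modules, so it has a member $M$ with $\tau M\cong M$, the translate being taken over $\Lambda$. The simple module $S(w)$ is not a composition factor of $M$. The Auslander--Reiten formulas therefore give
\[
\Ext^1_\Lambda(S(w),M)\cong D\underline{\Hom}(M,S(w))=0,\qquad
\Ext^1_\Lambda(M,S(w))\cong D\overline{\Hom}(S(w),M)=0.
\]

Suppose that $\Ext^1(S(w),S(v))\ne0$. An inclusion $S(v)\subseteq M$ would give an exact sequence
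\[
0=\Hom(S(w),M/S(v))\to\Ext^1(S(w),S(v))\to\Ext^1(S(w),M)=0,
\]
which is impossible. So no family of $\Lambda_V$-modules has $S(v)$ in its socle, and we put $U=V\setminus\{v\}$. Otherwise $\Ext^1(S(v),S(w))\ne0$. Then, dually, no such family has $S(v)$ in its top, and we put $U=\{v\}$.

In both cases the set $\B(U)$ for the tame algebra $\Lambda_V$ contains no family, so it is finite by Theorem~\ref{thm:bricks}. The algebras $\Lambda_U$ and $\Lambda_{V\setminus U}$ are linearly green by induction, and Proposition~\ref{prop:glue} applies.
\end{proof}

\begin{defn}
A connected tame algebra with $n\ge2$ is \emph{saturated} if $\B(U)$ contains a family for every $\emptyset\ne U\subsetneq Q_0$.
\end{defn}

We can now prove the main theorem. A set of vectors \emph{positively spans} a subspace if that subspace is the set of their nonnegative linear combinations.

\begin{thm}\label{thm:main}
Let $\Lambda$ be a connected tame algebra with $n\ge2$.
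\begin{enumerate}[\upshape(1)]
\item If $\Lambda$ is not saturated, then it is linearly green. In particular, it admits a maximal green sequence.
\item If $\Lambda$ is saturated, then its weights positively span a hyperplane $y^\perp$ with $y\in\R^n_{>0}$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:bricks}, Theorem~\ref{thm:quot} and Proposition~\ref{prop:glue}.

For (2), choose a weight $g_U\in O_U$ for each $\emptyset\ne U\subsetneq Q_0$. Let $\Sigma$ be any finite set of weights containing all the $g_U$. Let $C$ be the convex cone generated by $\Sigma$, and let
\[
C^\circ=\{\theta\in\R^n\mid\theta\cdot g\le0\text{ for all }g\in\Sigma\}
\]
be its polar cone. For each $g\in\Sigma$, choose a brick $M_g\cong\tau M_g$ in a family of weight $g$. By \eqref{eq:skew},
\[
g\cdot[M_{g'}]=-\,g'\cdot[M_g]\qquad\text{for all }g,g'\in\Sigma.
\]

We claim that every nonzero $z\in C$ has both a positive and a negative coordinate. Write $z=\sum\lambda_gg$ with $\lambda_g\ge0$, and put $\delta=\sum\lambda_g[M_g]$. Skew-symmetry gives $z\cdot\delta=0$. All coordinates of $\delta$ are nonnegative, and $\delta_i>0$ whenever $z_i\ne0$. The claim follows.

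So the polyhedral cone $C$ is disjoint from the standard simplex and from its negative. Separating it from each of them, we find $x,y\in\R^n_{>0}$ with $x\in C^\circ$ and $-y\in C^\circ$.

Let $x'$ be any vector in $C^\circ\cap\R^n_{>0}$, and suppose that the ratios $x'_i/y_i$ are not all equal. Choose $s$ between the smallest and the largest ratio, and different from all of them. Then $\theta=x'-sy$ belongs to $C^\circ$ and lies in the interior of $O_U$ for some $\emptyset\ne U\subsetneq Q_0$. This forces $\theta\cdot g_U>0$, a contradiction. Hence $x'$ is a multiple of $y$.

Applying this to $x$, and to $x+\varepsilon\theta$ for arbitrary $\theta\in C^\circ$ and small $\varepsilon>0$, we find that $C^\circ=\R y$. Therefore $C=y^\perp$. Enlarging $\Sigma$ gives a hyperplane containing this one, so all weights lie in $y^\perp$.
\end{proof}

In practice it is enough to exhibit two linearly independent vectors orthogonal to all weights. For weakly symmetric algebras, that is, those with $P(i)\cong I(i)$ for all $i$, this leads to a complete answer.

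\begin{thm}\label{thm:sym}
Let $\Lambda$ be a connected tame weakly symmetric algebra with $n\ge2$. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item The Cartan matrix of $\Lambda$ has rank at least two.
\item $\Lambda$ is linearly green.
\item $\Lambda$ admits a maximal green sequence.
\end{enumerate}
\end{thm}

\begin{proof}
For a weight $g$ and $M$ as in \eqref{eq:skew}, we have $g(P(i))=\hom(M,I(i))-\hom(P(i),M)=0$. So the weights are orthogonal to the columns of the Cartan matrix, and (a) implies (b) by Theorem~\ref{thm:main}. Clearly (b) implies (c).

Suppose that (c) holds and that the Cartan matrix has rank one. Then all $[P(i)]$ are multiples of one vector $x\in\R^n_{>0}$, which we may take to be integral. By \cite[Theorem 3.1]{DIJ} and \cite{AIR}, a maximal green sequence gives a sequence of two-term silting complexes from $\Lambda$ to $\Lambda[1]$ in which neighbours share $n-1\ge1$ indecomposable summands. The classes of the summands of $\Lambda$ pair positively with $x$, and those of $\Lambda[1]$ pair negatively. So one complex in the sequence has indecomposable summands, possibly equal, pairing with $x$ nonnegatively and nonpositively. A suitable direct sum of copies of these is a nonzero presilting complex $p\colon P^-\to P^+$, with $p$ radical, whose class $\theta$ satisfies $\theta\cdot x=0$.

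Put $T=\coker p$ and $N=\ker\nu p$. Since $\theta(P(i))=0$, equation \eqref{eq:he} gives
\[
[T]_i=h(p,I(i))=e(p,P(i))=[N]_i.
\]
If $T=0$, then $P^+=0$ and $N=\nu P^-\ne0$, which is impossible. So $T\neq0$. As $p$ is presilting, $\hom(T,N)=e(p,T)=0$. Hence $\theta(T)=\hom(T,T)>0$ and $\theta(N)=-\hom(N,N)<0$, contradicting $[T]=[N]$.
\end{proof}

\begin{ex}
Let $\Lambda$ be the Brauer graph algebra of a connected graph with at least two edges. Its Cartan matrix is $J^{\mathsf T}mJ$, where $J$ is the vertex-edge incidence matrix, with loops counted twice, and $m$ is the diagonal matrix of multiplicities. The rank is the number of vertices, less one if the graph is bipartite. So $\Lambda$ has no maximal green sequence exactly when the graph has one vertex, or has two vertices and no loops.
\end{ex}

\begin{cor}\label{cor:rep}
A connected algebra $\Lambda$ is linearly green if it has a tame one-point extension by a nonzero module, or if its repetitive algebra is tame. In particular, this holds for derived tame algebras of finite global dimension in the sense of \cite{Pena}.
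\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:quot} to the one-point extension, or to the connected algebra $\left(\begin{smallmatrix}\Lambda&0\\D\Lambda&\Lambda\end{smallmatrix}\right)$, which is a full subcategory of the repetitive algebra.
\end{proof}

\begin{remark}
Let $\Lambda$ be a connected tame Jacobian algebra of a $2$-acyclic quiver with exchange matrix $B_Q$. The minimal presentations described in \cite[Section 10]{DWZ} give $2g^M=\pm B_Q[M]$ when $\tau M\cong M$. So all weights lie in the image of $B_Q$, and $\Lambda$ is linearly green whenever $B_Q$ has corank at least two. For a triangulated closed surface the corank is the number of punctures \cite[Theorem 14.3]{FST}. The hyperplane in Theorem~\ref{thm:main} thus accounts for the special role of once-punctured surfaces in \cite{Mills}.
\end{remark}

We now return to the setting of \cite{GS}. The algebra $\Lambda$ is \emph{special biserial} if at most two arrows start and at most two arrows end at each vertex, and for each arrow $\alpha$ there is at most one arrow $\beta$ with $\alpha\beta\notin\mathcal I$ and at most one arrow $\gamma$ with $\gamma\alpha\notin\mathcal I$. Paths are composed from left to right. String algebras and gentle algebras are examples. These algebras are tame, and in each dimension all but finitely many indecomposable modules are band modules \cite{WW}.

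Call $Q$ \emph{$2$-regular} if exactly two arrows start and exactly two arrows end at each vertex. In that case there is a permutation $\sigma$ of the arrows such that $\sigma(\alpha)$ starts where $\alpha$ ends, and $\alpha\beta\in\mathcal I$ for all $\beta\ne\sigma(\alpha)$. We call any such $\sigma$ a \emph{threading}.

\begin{cor}\label{cor:sb}
Let $\Lambda$ be a connected special biserial algebra that is not linearly green. Then $Q$ is $2$-regular, and every threading has either a single cycle, or two cycles that each pass exactly once through every vertex. In particular, every finite dimensional gentle algebra admits a maximal green sequence.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, $\Lambda$ is saturated. So each vertex is a peak of some band and a deep of some band, and $Q$ is $2$-regular.

For a cycle $\kappa$ of a threading, let $x_\kappa\in\Z^n$ count the arrows of $\kappa$ starting at each vertex, or equivalently ending at each vertex. Each maximal directed segment of a band runs along a single cycle. A peak uses both arrows starting at its vertex, and a deep uses both arrows ending at its vertex. So for a band module $M$ that is a brick, $x_\kappa\cdot[\tp M]$ and $x_\kappa\cdot[\soc M]$ both count the segments running along $\kappa$. Hence $x_\kappa$ is orthogonal to all weights, and the vectors $x_\kappa$ are proportional by Theorem~\ref{thm:main}(2). Their sum is $(2,\dots,2)$, which leaves the two stated possibilities.

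In a gentle algebra with $2$-regular quiver, every nonzero path can be extended to a longer nonzero path, so the algebra is infinite dimensional. Thus connected finite dimensional gentle algebras are linearly green. The disconnected case follows from Proposition~\ref{prop:glue}, since $\B(U)$ is empty when $U$ is a connected component.
\end{proof}

The algebras of Cartan rank one in Theorem~\ref{thm:sym} are saturated and have no maximal green sequence. Our last example shows that a saturated algebra may nevertheless have one, so that neither condition in Theorem~\ref{thm:main} is an obstruction by itself.

\begin{ex}\label{ex:five}
Let $Q$ have vertex set $\Z/5$ and arrows $\alpha_i\colon i\to i+1$ and $\beta_i\colon i\to i+3$. Let $\mathcal I$ be generated by all paths of length three and all paths of length two that involve some $\alpha_i$. Then $\Lambda$ is a string algebra. The band $\alpha_i\beta_{i+3}^{-1}\beta_i^{-1}$ gives a family with top $S(i)$ and socle $S(i+1)$. Every $\emptyset\ne U\subsetneq Q_0$ contains some $i$ with $i+1\notin U$, so $\Lambda$ is saturated.

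Take $b=(1,\dots,1)$ and $(a_0,\dots,a_4)=(10,0,1,21,15)$. Suppose that $M$ is stable of slope $t$, with $\dim M\ge3$. Its walk alternates between single letters $\alpha$ and runs of at most two letters $\beta$, so it contains some $\alpha_i$ or $\beta_i\beta_{i+3}$. Then $S(i)$ is a quotient of $M$ and $S(i+1)$ is a submodule, so $a_i>t>a_{i+1}$. The possibilities are
\[
i=0,\ \ 0<t<10;\qquad i=4,\ \ 10<t<15;\qquad i=3,\ \ 15<t<21.
\]
As $i$ is determined by $t$, the walk uses only $\alpha_i,\beta_i,\beta_{i+3}$, and it visits $i+3$. If $i=0$, then $M$ has $S(3)$ or $M(\beta_3)$ as a submodule, and both have slope greater than $10$. If $i=4$, then $M$ has $S(2)$ or $M(\beta_4)$ as a quotient, and both have slope less than $10$. If $i=3$, then $M$ has $S(1)$ or $M(\beta_3)$ as a quotient, and both have slope less than $15$. Each case contradicts stability.

The stable modules are therefore the simple modules and the string modules $M(\gamma)$ for the arrows $\gamma\colon j\to k$ with $a_j>a_k$. Their slopes are distinct, and they form the maximal green sequence
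\[
S(3),\ M(\alpha_3),\ S(4),\ M(\alpha_4),\ M(\beta_3),\ S(0),\ M(\beta_4),\ M(\alpha_0),\ S(2),\ S(1).
\]
\end{ex}

It remains open which saturated algebras admit a maximal green sequence outside the weakly symmetric case. We also do not know whether every saturated algebra has a $2$-regular quiver.

\end{document}
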